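\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bF}{\bar F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Large deviation principle for the $\beta$-Airy point process on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\beta$-Airy point process is the spectrum of the stochastic Airy operator. For every $\beta>0$, we prove a large deviation principle for its counting function on the whole real line, in a weighted supremum norm and with an explicit rate function. Such a principle was previously known for integer $\beta$, on bounded windows, and with an implicit rate function. Our result also holds at the edge of the Gaussian $\beta$ ensemble of size $n$ on every scale $1\ll k\ll n$. The parameter $\beta$ may vary with $k$ provided that $\beta k\to\infty$, and the result fails when $\beta k$ has a finite positive limit.
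\end{abstract}

\section{Introduction}

The $\beta$-Airy point process consists of the eigenvalues $\lambda_1<\lambda_2<\cdots$ of the stochastic Airy operator of Ram\'irez, Rider and Vir\'ag \cite{RRV}. It is defined for every $\beta>0$, and it is the soft edge limit of the Gaussian $\beta$ ensemble. For $\beta=2$ it is the mirror image of the determinantal Airy point process \cite{TW}.

We study the unlikely behavior, for large $k$, of the measure
\begin{equation}\label{EM}
\frac1k\sum_{i=1}^\infty\delta_{k^{-2/3}\lambda_i}.
\end{equation}
By an identity of Borodin and Gorin \cite{BG}, this behavior governs the lower tail of the KPZ equation. A Coulomb gas prediction for the rate function was made in \cite{CGKLT} (see also \cite{KL}), and Corwin and Ghosal \cite{CG} asked for a proof. The KPZ tail itself was then obtained by other methods \cite{Tsai,CC}. Zhong \cite{Z19} proved a large deviation lower bound for \eqref{EM} and conjectured that it is sharp. The strongest result known to us is \cite[Theorem 1.1]{Z24}. It is a large deviation principle (LDP) with three restrictions: $\beta$ is a positive integer, the measure is observed only in a bounded window, and the rate function is a limit of constrained minimization problems.

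We remove all three restrictions and strengthen the topology. We also treat the finite Gaussian $\beta$ ensemble on all scales between the Airy scale and the global scale of Ben Arous and Guionnet \cite{BAG}.

The proofs in \cite{Z19,Z24} rest on a strong coupling between the operator and the ensemble. Our estimates are uniform in the size of the ensemble, so weak convergence suffices. The upper bound comes from a change of variables that truncates the displacement of each eigenvalue from the corresponding Hermite zero. This map lowers each pair term of the energy separately, so the interaction with distant eigenvalues can be discarded.

Several ingredients are borrowed. Loop equations and changes of variables for $\beta$ ensembles go back to Johansson \cite{Joh}; see also \cite{BLS}. The high moment argument in Section \ref{S2} follows the method of Bourgade, Mody and Pain \cite{BMP}; see \cite{BSZ} for related estimates in the bulk. The convexity of the logarithmic energy in the quantile function is the basis of \cite{LP,EHL}.

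The results are stated in Section \ref{S11}, and Section \ref{S12} collects the facts that we quote.

\subsection{Main results}\label{S11}

We write $x_\pm:=\max\{\pm x,0\}$ and $\Phi(r):=r-1-\log r\ge0$, with $\Phi(0):=\infty$. The typical counting function of \eqref{EM} and its inverse are
\[
\bF_0(x):=\frac{2}{3\pi}x_+^{3/2},\qquad X_0(s):=\Big(\frac{3\pi s}{2}\Big)^{2/3}.
\]

\begin{definition}
Let $\M$ be the set of nondecreasing right-continuous functions $F:\R\to[0,\infty)$, with a metric $d$ for convergence in $L^1_{\rm loc}$. This is the same as convergence at the continuity points of the limit.

Fix any $\alpha\in[0,3/2)$. Let $w(x):=\log(e+x)$ for $x\ge0$ and $w(x):=(1+|x|)^{-\alpha}$ for $x<0$. Let $\Y$ be the space of c\`adl\`ag functions $h$ on $\R$ with $\|h\|:=\sup_x|h(x)|/w(x)<\infty$.
\end{definition}

Since $\Y$ is not separable, an LDP in $\Y$ means the usual two bounds for all sets in the $\sigma$-algebra generated by point evaluations, with interiors and closures taken in norm \cite[Section 1.2]{DZ}.

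\begin{definition}
If $\bF_0+h\in\M$, let
\[
I(h):=\frac12[h]^2+2\int_{-\infty}^0\sqrt{|x|}\,h(x)\,dx,\qquad [h]^2:=\iint_{\R^2}\Big(\frac{h(x)-h(y)}{x-y}\Big)^2dx\,dy .
\]
For all other $h$, let $I(h):=\infty$.
\end{definition}

\begin{definition}
The quantile function of $F\in\M$ is $X(s):=\inf\{x:F(x)\ge s\}$, $s>0$. If $X$ is real-valued and $X(s)-X_0(s)\to0$ as $s\to\infty$, let
\[
J(F):=\int_0^\infty\!\!\int_0^\infty\Phi\Big(\frac{X(s)-X(t)}{X_0(s)-X_0(t)}\Big)ds\,dt .
\]
Otherwise let $J(F):=\infty$.
\end{definition}

\begin{theorem}\label{T1}
For every $\beta>0$, the functions
\[
h_k(x):=k^{-1}|\{i:\lambda_i\le k^{2/3}x\}|-\bF_0(x)
\]
satisfy an LDP in $\Y$ with speed $k^2$ and good rate function $\frac\beta2I$. Moreover, $I(F-\bF_0)=J(F)$ for every $F\in\M$.
\end{theorem}

The first assertion is a special case of the next theorem. Let $\lambda_1^{(n)}>\cdots>\lambda_n^{(n)}$ be the Gaussian $\beta$ ensemble (see Section \ref{S12}). For $n\in\mathbb N^*\cup\{\infty\}$ let $a:=(k/n)^{1/3}$ and
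\[
x_i:=\begin{cases}k^{-2/3}n^{1/6}(2\sqrt n-\lambda_i^{(n)}),&n<\infty,\\ k^{-2/3}\lambda_i,&n=\infty.\end{cases}
\]
The semicircle density in these coordinates is $\rho_a(x):=\pi^{-1}\sqrt{x(1-a^2x/4)}$ on $[0,4a^{-2}]$, and it has mass $a^{-3}$. We set
\[
F_k(x):=\frac1k|\{i:x_i\le x\}|,\quad \bF_a(x):=\int_{-\infty}^x\rho_a,\quad h_k:=F_k-\bF_a,\quad v:=\frac{\beta k^2}{2}.
\]

\begin{theorem}\label{T2}
Let $\beta=\beta_k>0$ and $n=n_k\in\mathbb N^*\cup\{\infty\}$, with $n/k\to\infty$ as $k\to\infty$.
\begin{itemize}
\item[(a)] If $\beta k\to\infty$, then $h_k$ satisfies an LDP in $\Y$ with speed $v$ and good rate function $I$.
\item[(b)] If $\beta k\to\kappa\in(0,\infty)$, then $F_k$ does not converge in probability to $\bF_0$ in $\M$. In particular, the conclusion of (a) is false.
\end{itemize}
\end{theorem}

We do not identify the rate function in case (b), and we do not claim that the logarithmic weight is optimal.

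To compare with \cite{Z19,Z24}, let $\nu_0:=d\bF_0$ and $R>0$. Let $\mathcal X_R$ be the set of finite signed measures $\mu$ on $[-R,R]$ with $\mu+\nu_0\ge0$ there, equipped with the bounded Lipschitz distance $d_R$. Let $\mathscr X$ be the set of compactly supported finite signed measures $\xi$ on $\R$ with $\xi(\R)=0$ and $\xi+\nu_0\ge0$. The predicted rate function on $\mathscr X$ is
\[
\mathscr I(\xi):=\Sigma(\xi)+\frac43\int x_-^{3/2}d\xi,\qquad \Sigma(\xi):=-\iint\log|x-y|\,d\xi(x)d\xi(y).
\]
Proposition \ref{Pid} below shows that $I(h)=\mathscr I(dh)$ for compactly supported $h$ with $dh\in\mathscr X$.

\begin{corollary}\label{C1}
For all $\beta>0$ and $R>0$, the restriction to $[-R,R]$ of the measure \eqref{EM} minus $\nu_0$ satisfies an LDP in $\mathcal X_R$ with speed $k^2$ and good rate function $\frac\beta2I_R^*$, where
\[
I_R^*(\mu):=\inf\{\mathscr I(\xi):\xi\in\mathscr X,\ \xi|_{[-R,R]}=\mu\}.
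\]
Moreover, $I_R^*(\mu)$ equals $I_R(\mu):=\lim_{\delta\downarrow0}\inf\{\mathscr I(\xi):\xi\in\mathscr X,\ d_R(\xi|_{[-R,R]},\mu)\le\delta\}$.
\end{corollary}

Here $I_R$ is the rate function of \cite{Z24}, and $I_R^*$ is the one conjectured in \cite{Z19}. The finite $n$ theorem also gives the following tail estimate.

\begin{corollary}\label{C2}
Fix $\beta>0$. If $t\to\infty$, $tn^{-2/3}\to0$, $j\ge1$ and $jt^{-3/2}\to0$, then
\[
t^{-3}\log\PP\big(\lambda_j^{(n)}\le2\sqrt n-tn^{-1/6}\big)\to-\frac{\beta}{24}.
\]
\end{corollary}

For $j=1$ see \cite{BBBK}. For $j\ge2$, Baslingker \cite{Bas} proved the upper bound when $\beta=1$, $j=2$ and $t\le n^{1/6-\delta}$, and recorded the expectation that the constant does not depend on $j$ for any $\beta$.

\subsection{Stochastic Airy operator and Gaussian $\beta$ ensemble}\label{S12}

The stochastic Airy operator is $-\partial_x^2+x+\frac2{\sqrt\beta}B'(x)$ on $[0,\infty)$, with a Dirichlet condition at $0$, where $B'$ is white noise. The Gaussian $\beta$ ensemble of size $n$ has density proportional to $\prod_{i<j}|\lambda_i^{(n)}-\lambda_j^{(n)}|^\beta\exp(-\frac\beta4\sum_i(\lambda_i^{(n)})^2)$. We use only the following facts about the operator.

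\begin{proposition}[\cite{RRV}]\label{PRRV}
Fix $\beta>0$. Almost surely $\lambda_i\to\infty$. For each $m$, the vector $(n^{1/6}(2\sqrt n-\lambda_i^{(n)}))_{i\le m}$ converges in law to $(\lambda_i)_{i\le m}$ as $n\to\infty$. Also, $\log\PP(\lambda_1>t)\sim-\beta t^3/24$ as $t\to\infty$.
\end{proposition}

For finite $n$, the vector $\mathbf x=(x_1,\dots,x_n)$ has a density on $\mathcal W:=\{x_1<\cdots<x_n\}$ proportional to
\begin{equation}\label{dens}
\prod_{i<j}(x_j-x_i)^\beta\exp\Big(-\beta k\sum_iW(x_i)\Big),\qquad W(x):=\frac{ax^2}{4}-\frac xa .
\end{equation}
Its law is symmetric under $x\mapsto4a^{-2}-x$. The logarithm of \eqref{dens} is strictly concave on $\mathcal W$, and its maximizer $(\gamma_1,\dots,\gamma_n)$ does not depend on $\beta$. By a theorem of Stieltjes \cite[Section 6.7]{Sze}, the maximizer corresponds to the zeros of the $n$th Hermite polynomial for the weight $e^{-\lambda^2/2}$. These zeros lie in $(-2\sqrt n,2\sqrt n)$, so $\gamma_1>0$.

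Let $m_a:=\min\{\bF_a,a^{-3}-\bF_a\}$. We write $C,c$ for positive absolute constants that may vary, and $\|\cdot\|_p$ for the $L^p$ norm. The formula for $\rho_a$ gives
\begin{equation}\label{elem}
m_a\le\bF_a\le\bF_0,\qquad \rho_a\ge c\,m_a^{1/3},\qquad m_a(x)\ge cx^{3/2}\ \text{ on }[0,2a^{-2}].
\end{equation}
Until Section \ref{S54} we take $n$ finite. Unless we say otherwise, all limits are as $k\to\infty$, under the assumptions $\beta k\to\infty$ and $n/k\to\infty$.

Section \ref{S2} bounds the fluctuations of the counting function. Section \ref{S3} introduces the truncation map, and Section \ref{S4} contains the estimates based on it. The theorems and corollaries are proved in Section \ref{S5}.

\section{Tail bounds on the eigenvalue counting function}\label{S2}

This section proves the following three propositions.

\begin{proposition}\label{Ptail}
For all $\beta>0$, $k,n\in\mathbb N^*$, $x\in\R$ and $t\ge C(1+\beta^{-1})/k$,
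\[
\PP(|h_k(x)|\ge t)\le C\exp\Big(-\frac{c\,v\,t^2}{\log(2+m_a(x)/t)}\Big).
\]
\end{proposition}

\begin{proposition}\label{Pherm}
For all $k,n$ and $i\le n$, we have $|\bF_a(\gamma_i)-i/k|\le C/k$.
\end{proposition}

\begin{proposition}\label{PA}
For $M\ge4$ and $\epsilon\in(0,1]$, let $\mathcal A_k(M,\epsilon)$ be the event that $|h_k(x)|\le M+\epsilon\log(1+m_a(x))$ for all $x\in\R$. Then
\[
\limsup v^{-1}\log\PP(\mathcal A_k(M,\epsilon)^c)\le-c\epsilon M.
\]
\end{proposition}

Proposition \ref{Ptail} implies that $F_k\to\bF_0$ in probability in $\M$. It also implies that if $\beta k$ is merely bounded below, then there is a constant $C'$ such that
\begin{equation}\label{mom}
\|h_k(x)\|_4\le C'\log(e+x_+)\quad\text{for all $x$ and all large $k$.}
\end{equation}

\subsection{Preliminary lemmas}

For $z=x+i\eta$ with $\eta>0$, let
\[
S(z):=\int\frac{dF_k(y)}{y-z},\quad \bar S(z):=\int\frac{d\bF_a(y)}{y-z},\quad G:=S+W',\quad g:=\bar S+W'.
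\]
The Stieltjes transform of the semicircle law gives $g(z)=i\sqrt z\sqrt{1-a^2z/4}$ with principal branches, so that $g^2=(W')^2-a^{-2}$. Note that $0<\Im S\le\Im G$ and $0<\Im\bar S\le\Im g$. Let $\theta:=(2/\beta-1)/k$.

\begin{lemma}
Let $\phi:\R\to\mathbb C$ and $\Psi:\R^n\to\mathbb C$ be smooth and bounded, with bounded first derivatives. Then
\begin{multline}\label{ibp}
\E\Big[\Psi\Big(\sum_i\phi'(x_i)+\beta\sum_{i<j}\frac{\phi(x_i)-\phi(x_j)}{x_i-x_j}-\beta k\sum_iW'(x_i)\phi(x_i)\Big)\Big]\\=-\E\sum_i\phi(x_i)\partial_i\Psi .
\end{multline}
In particular,
\begin{equation}\label{loop}
\E\big[(G(z)^2-g(z)^2+\theta S'(z))\Psi\big]=\frac1v\,\E\sum_i\frac{\partial_i\Psi}{x_i-z}.
\end{equation}
\end{lemma}

\begin{proof}
The density \eqref{dens} vanishes on $\partial\mathcal W$ and has an integrable gradient, so \eqref{ibp} is integration by parts. For $\phi(y)=(y-z)^{-1}$, the three sums on the left equal $-kS'$, $-\frac\beta2(k^2S^2-kS')$ and $-\beta k^2(W'S+a^{-2}/2)$. Their total is $-v(G^2-g^2+\theta S')$.
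\end{proof}

\begin{lemma}\label{Lloc}
If $0\le x\le4a^{-2}$ and $q\in\mathbb N^*$, then
\[
\|G(z)-g(z)\|_{2q}\le28\,(|\theta|+\sqrt{q/v})/\eta .
\]
\end{lemma}

\begin{proof}
Let $D:=|G-g|$, $D_+:=|G+g|$, $b:=|g|$ and $r:=(|\theta|+\sqrt{q/v})/\eta$. The restriction on $x$ gives $\arg g\in[\pi/4,3\pi/4]$. Since $D_+\ge\Im G+\Im g$, we get $b\le\sqrt2D_+$ and $\Im S\le D_+$. Hence
\begin{equation}\label{cmp}
|G|\le3D_+,\qquad D_+\le D+2b\le7D_+ .
\end{equation}
Let $P:=G^2-g^2$, so that $|P|=DD_+$, and apply \eqref{loop} with $\Psi=P^{q-1}\overline P^{\,q}$. We have $|\partial_iP|=2k^{-1}|G||x_i-z|^{-2}$, $|S'|\le\Im S/\eta$ and $k^{-1}\sum_i|x_i-z|^{-3}\le\Im S/\eta^2$. Therefore
\[
\E[D^{2q}D_+^{2q}]\le\frac{|\theta|}{\eta}\E[D^{2q-1}D_+^{2q}]+\frac{12q}{v\eta^2}\E[D^{2q-2}D_+^{2q}].
\]
H\"older's inequality for the probability measure proportional to $D_+^{2q}d\PP$ now gives $\E[D^{2q}D_+^{2q}]\le(4r)^{2q}\E[D_+^{2q}]$. By \eqref{cmp},
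\[
\E[D^{2q}(D+2b)^{2q}]\le(28r)^{2q}\,\E[(D+2b)^{2q}].
\]
The left side is at least $\E[D^{2q}]\,\E[(D+2b)^{2q}]$, because increasing functions of $D$ are positively correlated.
\end{proof}

\subsection{Proof of Proposition \ref{Ptail}}

By symmetry, and because $0\le h_k(x)\le h_k(0)$ for $x<0$, we may assume $0\le x\le2a^{-2}$. Let $\tau>2|\theta|$, and set
\[
\ell:=\log(2+m_a(x)/\tau),\qquad q:=\lfloor v\tau^2/(16\ell)\rfloor .
\]
We will show that if $q\ge1$, then
\begin{equation}\label{goal}
\|h_k(x)\|_{2q}\le C_1\tau
\end{equation}
for an absolute constant $C_1$. Markov's inequality then gives $\PP(|h_k(x)|\ge eC_1\tau)\le e^{-2q}$, which also holds for $q=0$. The proposition follows by taking $t=eC_1\tau$.

\paragraph{Step 1: Choice of scale.}
Write $z=x+i\eta$, $b(\eta):=|g(z)|$ and $D(\eta):=|G(z)-g(z)|$. Since $2q/v\le\tau^2/4$, Lemma \ref{Lloc} gives
\begin{equation}\label{Dbd}
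\|D(\eta)\|_{4q}\le28\tau/\eta .
\end{equation}
The function $b$ is increasing. Choose $\eta_0$ with $\eta_0b(\eta_0)=\tau$, and let $z_0:=x+i\eta_0$ and $b_0:=b(\eta_0)$. If $\eta_0\le x$, then $b_0\le C\sqrt x$, so $x/\eta_0\le Cm_a(x)/\tau$ by \eqref{elem}. In all cases, therefore, $\log(|z_0|/\eta_0)\le C\ell$. For $\eta\ge\eta_0$ we have $b(\eta)\ge b_0(|z|/|z_0|)^{1/2}$. Hence
\begin{equation}\label{ints}
\int_{\eta_0}^\infty\frac{d\eta}{\eta b}\le\frac{\log(|z_0|/\eta_0)+2}{b_0}\le\frac{C\ell}{b_0},\qquad \int_{\eta_0}^\infty\frac{d\eta}{\eta^2b}\le\frac1\tau .
\end{equation}
By \eqref{Dbd}, we also have $\|\Im S(z_0)\|_{2q}\le29b_0$.

\paragraph{Step 2: A smoothed count.}
Let $f(y):=\arctan((y-x)/\eta_0)$ and
\[
Y:=\int f\,dh_k=\int_{\eta_0}^\infty\Re(G-g)(z)\,d\eta .
\]
Apply \eqref{loop} with $\Psi=Y^{2q-1}$. Since $f'\ge0$ and $\int f'dF_k=\Im S(z_0)$, the right side of \eqref{loop} is at most $\frac{2q}{v\eta}\E[Y^{2q-2}\Im S(z_0)]$ in modulus. Divide by $2g(z)$, take real parts, and integrate over $\eta\ge\eta_0$. All integrals converge absolutely, since $n$ is fixed. Using $(G^2-g^2)/(2g)=(G-g)+(G-g)^2/(2g)$ and \eqref{ints}, we get
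\begin{equation}\label{Yeq}
\big|\E[Y^{2q-1}(Y+R_1+\theta R_2)]\big|\le\frac{Cq\ell}{vb_0}\E[Y^{2q-2}\Im S(z_0)],
\end{equation}
where
\[
R_1:=\Re\int_{\eta_0}^\infty\frac{(G-g)^2}{2g}d\eta,\qquad R_2:=\Re\int_{\eta_0}^\infty\frac{S'}{2g}d\eta .
\]

By \eqref{Dbd} and \eqref{ints}, $\|R_1\|_{2q}\le C\tau$. To bound $R_2$, write $S'=\bar S'+(G-g)'$. Differentiating $g^2=(W')^2-a^{-2}$ gives $\bar S'=-a\bar S/(2g)$, so $\bar S'/g=g'/g+\bar S'/\bar S$. The real part of this expression is $\partial_\eta(\arg g+\arg\bar S)$. Both arguments lie in $(0,\pi)$, so $\bar S'$ contributes at most $\pi$ to $|R_2|$. For the other part, integrate by parts and use $|g'/g|\le1/\eta$:
\[
\Big|\int_{\eta_0}^\infty\frac{(G-g)'}{g}d\eta\Big|\le\frac{D(\eta_0)}{b_0}+\int_{\eta_0}^\infty\frac{D}{\eta b}d\eta .
\]
By \eqref{Dbd} and \eqref{ints}, the right side has $L^{2q}$ norm at most $C$. Thus $\|\theta R_2\|_{2q}\le C\tau$.

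H\"older's inequality in \eqref{Yeq} now gives $\|Y\|_{2q}^2\le C\tau\|Y\|_{2q}+Cq\ell/v$. Since $q\ell/v\le\tau^2$, we conclude that $\|Y\|_{2q}\le C\tau$.

\paragraph{Step 3: Removing the smoothing.}
We use an inequality of Pleijel type \cite{Ple}: for all $y\in\R$,
\[
\Big|\pi\mathbf 1_{y\le x}-\frac\pi2+f(y)+\eta_0\Re\frac1{y-z_0}\Big|\le\pi\eta_0\Im\frac1{y-z_0}.
\]
With $\omega:=\arctan(\eta_0/|y-x|)\in(0,\pi/2]$, this reads $\omega-\sin\omega\cos\omega\le\pi\sin^2\omega$, which holds because the left side is $\int_0^\omega2\sin^2$. Integrating against $dh_k$, which has total mass zero, gives
\[
\pi|h_k(x)|\le|Y|+\eta_0D(\eta_0)+\pi\eta_0\big(\Im S(z_0)+b_0\big).
\]
Each term on the right has $L^{2q}$ norm at most $C\tau$. This proves \eqref{goal}. \qed

\subsection{Proofs of Propositions \ref{Pherm} and \ref{PA}}

\begin{proof}[Proof of Proposition \ref{Pherm}]
Fix $k,n$ and let $\beta\to\infty$. By Laplace's method, $\mathbf x$ converges in probability to $(\gamma_i)$. Proposition \ref{Ptail} with $t=2C/k$ then shows that $|k^{-1}|\{i:\gamma_i\le x\}|-\bF_a(x)|\le2C/k$ for all $x\notin\{\gamma_i\}$. By right-continuity this holds for all $x$.
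\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
By symmetry it suffices to treat $x\le2a^{-2}$. For $0\le j\le\lceil a^{-3}/2\rceil$, choose $y_j\ge0$ with $\bF_a(y_j)=\min\{j,a^{-3}/2\}$, and let $t_j:=M/2+\epsilon\log(1+j)$. Suppose that $|h_k(y_j)|\le t_j$ for all $j$. Then $|h_k|\le t_0$ on $(-\infty,0]$, and by monotonicity of $F_k$,
\[
|h_k(x)|\le t_{j+1}+1\le M+\epsilon\log(1+m_a(x))\quad\text{for }x\in[y_j,y_{j+1}].
\]
For large $k$, Proposition \ref{Ptail} applies to every $t_j$. Moreover, $t_j^2/\log(2+j)\ge c\epsilon M+c\epsilon^2\log(1+j)$. So the probability that some inequality fails is at most $Ce^{-cv\epsilon M}\sum_{j\ge0}(1+j)^{-cv\epsilon^2}$. The sum is bounded because $v\to\infty$.
\end{proof}

\section{Basic setups}\label{S3}

Here we rewrite the density in terms of displacements and define the truncation map. For $\mathbf x\in\mathcal W$ and $i\ne j$, let
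\[
u_i:=x_i-\gamma_i,\qquad r_{ij}:=\frac{x_i-x_j}{\gamma_i-\gamma_j}=1+\frac{u_i-u_j}{\gamma_i-\gamma_j}>0 .
\]
The gradient of the logarithm of \eqref{dens} vanishes at $(\gamma_i)$. Subtracting its tangent plane there shows that the density of $\mathbf x$ is exactly $Z^{-1}e^{-vH(\mathbf x)}$, where $Z$ is a normalizing constant and
\begin{equation}\label{H}
H(\mathbf x):=\frac1{k^2}\sum_{i\ne j}\Phi(r_{ij})+\frac a{2k}\sum_iu_i^2 .
\end{equation}
Since $\Phi$ is convex and $\Phi(1)=0$,
\begin{equation}\label{conv}
\Phi(1+\sigma(r-1))\le\sigma\Phi(r)\qquad(0<\sigma\le1,\ r\ge0).
\end{equation}

For $\delta\in(0,1/4]$, let $\psi_\delta:\R\to\R$ be the continuous odd function with slope $1$ on $[-\delta,\delta]$ and slope $\delta$ elsewhere. The truncation map is
\[
\Theta_\delta(\mathbf x):=(\gamma_i+\psi_\delta(u_i))_{i\le n}.
\]
Let $\chi_\delta(u):=(1-\delta-2\delta/|u|)_+$, with $\chi_\delta(0):=0$, and
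\[
E_\delta(\mathbf x):=\frac1{k^2}\sum_{i\ne j}\chi_\delta(u_i-u_j)\Phi(r_{ij})+\frac a{4k}\sum_iu_i^2\mathbf 1_{|u_i|\ge1}.
\]

Let $\mathcal K(M,\epsilon)$ be the set of functions $h$ such that
\[
|h(x)|\le M+\epsilon\log(1+\bF_0(x))\ \ (x\ge0),\qquad |h(x)|\le M(1+|x|)^{-3/2}\ \ (x<0).
\]
Finally, let $\mathcal T$ be the set of maps $T=\mathrm{id}+\phi$ with $\phi\in C_c^\infty(\R)$ and $\phi'>-1$. For $T\in\mathcal T$, the function $F^T:=\bF_0\circ T^{-1}\in\M$ has quantile function $T\circ X_0$. Hence
\begin{equation}\label{JT}
J(F^T)=\iint K_T\,d\bF_0\,d\bF_0,\qquad K_T(x,y):=\Phi\Big(\frac{T(x)-T(y)}{x-y}\Big),
\end{equation}
where $K_T(x,x):=\Phi(T'(x))$.

\section{Bounding various quantities}\label{S4}

In this section we use the truncation map to bound probabilities. We then show that $J$ and $I$ can be approximated by their values on compactly supported perturbations of $\bF_0$.

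\subsection{Bounding probabilities by truncation}

\begin{proposition}\label{Ptrunc}
For $M\ge4$ and $\delta\in(0,1/4]$ there is $N=N(M,\delta)\ge1$ such that the following holds for all large $k$.
\begin{itemize}
\item[(a)] On $\mathcal A_k(M,1)$, we have $|u_i|\le\delta$ whenever $Nk\le i\le n-Nk$.
\item[(b)] For every Borel set $A\subseteq\mathcal W$ on which $\mathcal A_k(M,1)$ holds,
\[
\PP(\mathbf x\in A)\le\delta^{-3Nk}\exp\big(-v\inf_AE_\delta\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $m:=m_a(\gamma_i)$ and $\Delta:=|\bF_a(x_i)-\bF_a(\gamma_i)|$. By Proposition \ref{Pherm} and $F_k(x_i)=i/k$, we have $m\ge N-1$ and $\Delta\le M+1+\log(1+m+\Delta)$. For large $N$, this gives
\[
\Delta\le2M+2+2\log(1+m)\le m/2 .
\]
So $m_a\ge m/2$ between $x_i$ and $\gamma_i$, and $\rho_a\ge cm^{1/3}$ there by \eqref{elem}. Thus $|u_i|\le C\Delta m^{-1/3}$, which is at most $\delta$ if $N$ is large.

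(b) Write $\psi_\delta(u_i)-\psi_\delta(u_j)=\sigma_{ij}(u_i-u_j)$, where
\[
\delta\le\sigma_{ij}\le\min\{1,\delta+2\delta/|u_i-u_j|\}.
\]
The map $\Theta_\delta$ replaces $r_{ij}$ by $1+\sigma_{ij}(r_{ij}-1)>0$, so it maps $\mathcal W$ into itself. By \eqref{conv}, it lowers $\Phi(r_{ij})$ by at least $\chi_\delta(u_i-u_j)\Phi(r_{ij})$. Also $|\psi_\delta(u)|\le|u|$ for all $u$, and $|\psi_\delta(u)|\le|u|/2$ for $|u|\ge1$. Hence $H-H\circ\Theta_\delta\ge E_\delta$.

The map $\Theta_\delta$ is bi-Lipschitz, with Jacobian $\delta^{|\{i:|u_i|>\delta\}|}$ almost everywhere. By (a), the Jacobian is at least $\delta^{3Nk}$ on $A$. Therefore
\[
1\ge\frac1Z\int_{\Theta_\delta(A)}e^{-vH}\ge\frac{\delta^{3Nk}}Z\int_Ae^{-vH\circ\Theta_\delta}\ge\delta^{3Nk}e^{v\inf_AE_\delta}\,\PP(\mathbf x\in A).\qedhere
\]
\end{proof}

The factor $\delta^{-3Nk}$ is $e^{o(v)}$ because $\beta k\to\infty$.

\begin{proposition}\label{PK}
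For $\epsilon\in(0,1]$ and $B>0$ there is $M$, depending only on $\epsilon$ and $B$, such that $\limsup v^{-1}\log\PP(h_k\notin\mathcal K(M,\epsilon))\le-B$.
\end{proposition}

\begin{proof}
By Proposition \ref{PA}, choose $M_1$ so that $\mathcal A_k(M_1,\epsilon)$ fails with probability at most $e^{-Bv}$ for large $k$. On this event the required bound holds for $x\ge0$, and $F_k(0)\le M_1$. Let $N=N(M_1,1/4)$. We claim that there is $L=L(N)\ge2$ such that on this event, for large $k$,
\begin{equation}\label{left}
E_{1/4}\ge c\,x^{3/2}F_k(-x)\quad\text{for all }x\ge L .
\end{equation}

There are $kF_k(-x)$ indices $i$ with $x_i\le-x$. Each has $u_i\le-x$, since $\gamma_i>0$. If $x\ge a^{-2}$, the second sum in $E_{1/4}$ is at least $ax^2F_k(-x)/4$, which gives \eqref{left}.

If $L\le x<a^{-2}$, consider the indices $j$ with $\gamma_j\in[x/2,x]$. By Proposition \ref{Pherm}, if $L$ is large there are at least $ckx^{3/2}$ of them, and all satisfy $Nk\le j\le n-Nk$. So $|u_j|\le1/4$. For each such pair $(i,j)$ we have $0<\gamma_j-\gamma_i\le x$ and $u_j-u_i\ge x/2\ge1$. Hence $r_{ij}\ge3/2$ and $\chi_{1/4}(u_i-u_j)\ge1/4$. The first sum in $E_{1/4}$ now gives \eqref{left}.

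By \eqref{left} and Proposition \ref{Ptrunc}(b), the probability that $\mathcal A_k(M_1,\epsilon)$ holds and $\sup_{x\ge L}x^{3/2}F_k(-x)>M_2$ is at most $e^{-cvM_2+o(v)}$. Take $M_2=B/c$, and then $M$ large in terms of $M_1$, $M_2$ and $L$.
\end{proof}

\subsection{Approximating the rate functions}

\begin{proposition}\label{PappJ}
If $J(F)<\infty$, there are $T_\delta\in\mathcal T$, $\delta\in(0,1/4]$, such that $J(F^{T_\delta})\le J(F)$ and $F^{T_\delta}\to F$ in $\M$ as $\delta\downarrow0$. If $F$ vanishes on $(-\infty,1)$, then also $T_\delta(0)\ge1-4\delta$.
\end{proposition}

\begin{proof}
For $x>0$ let $\tilde u(x):=X(\bF_0(x))-x$. For a function $f$ on $(0,\infty)$ whose difference quotients are at least $-1$, let
\[
\mathcal J(f):=\int_0^\infty\!\!\int_0^\infty\Phi\Big(1+\frac{f(x)-f(y)}{x-y}\Big)\rho_0(x)\rho_0(y)\,dx\,dy .
\]
Then $\mathcal J(\tilde u)=J(F)$. Let $f_\delta:=\tilde u-\psi_\delta(\tilde u)$. It vanishes for large $x$, because $\tilde u(x)\to0$. Its difference quotients are those of $\tilde u$ multiplied by factors in $[0,1-\delta]$. So they are at least $-1+\delta$, and $\mathcal J(f_\delta)\le J(F)$ by \eqref{conv}.

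Let $p_\delta$ be a smooth probability density supported in $[\delta,2\delta]$, and let
\[
\phi_\delta(x):=\int f_\delta(x+\tau)p_\delta(\tau)\,d\tau\qquad(x>-\delta).
\]
Since $\rho_0$ is increasing, $\mathcal J(f_\delta(\cdot+\tau))\le\mathcal J(f_\delta)$ for $\tau>0$. Jensen's inequality then gives $\mathcal J(\phi_\delta)\le J(F)$. The function $\phi_\delta$ is smooth and $\phi_\delta'\ge-1+\delta$. So its restriction to $[0,\infty)$ extends to a function in $C_c^\infty(\R)$ with derivative greater than $-1$. This defines $T_\delta$, and $J(F^{T_\delta})=\mathcal J(\phi_\delta)$ by \eqref{JT}.

As $\delta\downarrow0$, $\phi_\delta\to\tilde u$ at the continuity points of $\tilde u$. So the quantile functions converge almost everywhere, and $F^{T_\delta}\to F$. Finally, if $X\ge1$, then $f_\delta\ge(1-\delta)(1-3\delta)\ge1-4\delta$ on $[\delta,2\delta]$.
\end{proof}

Below we use Plancherel's formula in the form $[f]^2=\int_\R|\omega||\hat f(\omega)|^2d\omega$ for $f\in L^2(\R)$, where $\hat f(\omega):=\int e^{-i\omega x}f(x)dx$.

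\begin{proposition}\label{PappI}
If $I(h)<\infty$, then for large $L$ there are compactly supported functions $h^L$ such that $h^L=h$ on $[-L,L]$, $\bF_0+h^L\in\M$, and $\limsup_{L\to\infty}I(h^L)\le I(h)$.
\end{proposition}

\begin{proof}
On $(-\infty,0]$ the function $h$ is nonnegative, bounded and integrable. For $x\ge1$, averaging $h(x)^2\le2(h(x)-h(y))^2+2h(y)^2$ over $y\in[-2x,-x]$ gives
\[
\frac{h(x)^2}x\le18\int_{-2x}^{-x}\Big(\frac{h(x)-h(y)}{x-y}\Big)^2dy+\frac2{x^2}\int_{-\infty}^0h^2 .
\]
Therefore
\begin{equation}\label{hardy}
\int_\R\frac{h(x)^2}{1+|x|}dx<\infty .
\end{equation}

Let $\vartheta(x):=\min\{1,(2-|x|/L)_+\}$ and $\epsilon_L:=L^{-1}\int_L^{2L}|h|$. Let $\zeta$ be the absolutely continuous function supported in $[L,3L]$ with $\zeta'=|h|/L$ on $[L,2L]$ and $\zeta'=-\epsilon_L/L$ on $[2L,3L]$. By \eqref{hardy}, $\epsilon_L\to0$ and $L\|\zeta'\|_2^2\to0$. Set $h^L:=\vartheta h+\zeta$. Then
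\[
d(\bF_0+h^L)=\vartheta\,d(\bF_0+h)+(1-\vartheta)\,d\bF_0+(\vartheta'h+\zeta')\,dx .
\]
The last term is nonnegative outside $[2L,3L]$. On that interval $\vartheta=0$ and $\rho_0\ge\epsilon_L/L$ for large $L$. So $\bF_0+h^L\in\M$.

The linear term in $I$ does not increase when $h$ is replaced by $h^L$. Next, $[\zeta]^2\le2\pi\|\zeta\|_2\|\zeta'\|_2\le CL\|\zeta'\|_2^2\to0$. Finally, write
\[
(\vartheta h)(x)-(\vartheta h)(y)=\vartheta(x)(h(x)-h(y))+h(y)(\vartheta(x)-\vartheta(y)).
\]
Since $\int(\vartheta(x)-\vartheta(y))^2(x-y)^{-2}dx\le C/(L+|y|)$, we obtain
\[
[\vartheta h]\le[h]+C\Big(\int\frac{h(y)^2}{L+|y|}dy\Big)^{1/2}.
\]
The last integral tends to $0$ by \eqref{hardy}.
\end{proof}

\section{Proof of the large deviation principle}\label{S5}

We first prove local upper and lower bounds in $\M$ with rate function $J$. We then identify $J$ with $I$, pass to $n=\infty$, and upgrade the topology.

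\subsection{Local large deviation upper bound}

\begin{proposition}\label{Pup}
For every $F\in\M$,
\[
\Lambda:=\lim_{r\downarrow0}\limsup_{k\to\infty}v^{-1}\log\PP(d(F_k,F)<r)\le-J(F).
\]
\end{proposition}

\begin{proof}
We may assume $\Lambda>-\infty$. By Proposition \ref{PA} there are $M$ and $k_l\uparrow\infty$ such that the events
\[
A_l:=\{d(F_{k_l},F)<1/l\}\cap\mathcal A_{k_l}(M,1)
\]
satisfy $\liminf_lv^{-1}\log\PP(A_l)\ge\Lambda$. Fix $\delta\in(0,1/4]$. By Proposition \ref{Ptrunc}(b), there are configurations $\mathbf x^{l}\in A_l$ with $\limsup_lE_\delta(\mathbf x^{l})\le-\Lambda$.

The counting functions of $\mathbf x^l$ converge to $F$. So $F\ge\bF_0-M-\log(1+\bF_0)$, and the quantile function $X$ of $F$ takes values in $[-\infty,\infty)$. Moreover, $x^{l}_{\lceil k_ls\rceil}\to X(s)$ for all but countably many $s$. By Proposition \ref{Pherm}, $\gamma_{\lceil k_ls\rceil}\to X_0(s)$. Let $u:=X-X_0$. Proposition \ref{Ptrunc}(a) and left-continuity give $|u(s)|\le\delta$ for $s>N(M,\delta)$.

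Regard the first sum in $E_\delta(\mathbf x^l)$ as the integral over $(s,t)\in(0,\infty)^2$ of a nonnegative step function, with $i=\lceil k_ls\rceil$ and $j=\lceil k_lt\rceil$. If $X=-\infty$ on an interval, then this function tends to $\infty$ for almost all $s$ in that interval and $t>N$. By Fatou's lemma this is impossible, so $X$ is real-valued. Fatou's lemma then gives
\[
\iint\chi_\delta(u(s)-u(t))\,\Phi\Big(\frac{X(s)-X(t)}{X_0(s)-X_0(t)}\Big)ds\,dt\le-\Lambda,
\]
with the convention $0\cdot\infty=0$.

Since $\delta$ is arbitrary, $u(s)\to0$ as $s\to\infty$. As $\delta\downarrow0$, the factor $\chi_\delta$ increases to $1$ where $u(s)\ne u(t)$, and the factor $\Phi$ vanishes elsewhere. Monotone convergence gives $J(F)\le-\Lambda$.
\end{proof}

\subsection{Local large deviation lower bound}

\begin{proposition}\label{Plow}
Let $T\in\mathcal T$ and $T\mathbf x:=(T(x_i))_{i\le n}$. If $A_k\subseteq\mathcal W$ are Borel sets with $\PP(T\mathbf x\in A_k)\to1$, then
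\begin{equation}\label{low}
\liminf v^{-1}\log\PP(\mathbf x\in A_k)\ge-J(F^T).
\end{equation}
Consequently, $\liminf v^{-1}\log\PP(F_k\in\mathcal U)\ge-J(F)$ for every open set $\mathcal U\subseteq\M$ and every $F\in\mathcal U$.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the laws of $\mathbf x$ and $T\mathbf x$, and write $T=\mathrm{id}+\phi$. By \eqref{dens}, the relative entropy $\mathrm{Ent}(Q|P)$ equals
\[
\E\Big[-\beta\sum_{i<j}\log\frac{T(x_i)-T(x_j)}{x_i-x_j}-\sum_i\log T'(x_i)+\beta k\sum_i\big(W(T(x_i))-W(x_i)\big)\Big].
\]
Add to this the left side of \eqref{ibp} with $\Psi=1$, which is zero. We obtain
\[
\frac{\mathrm{Ent}(Q|P)}v\le\E\Big[\iint K_T\,dF_kdF_k+\frac2{\beta k}\int\Phi(T')\,dF_k+\frac a2\int\phi^2dF_k\Big].
\]

Let $\omega(x):=(1+x^2)^{-1}$. The function $K_T(x,y)/(\omega(x)\omega(y))$ is continuous and bounded. Indeed, $K_T$ is bounded, it is $O((x-y)^{-2})$, and it vanishes unless $x$ or $y$ lies in the support of $\phi$. By \eqref{mom} and integration by parts, $\int\omega^{7/8}dF_k$ is bounded in $L^4$. Since $F_k\to\bF_0$ in probability, the finite measures $\omega\,dF_k$ converge weakly to $\omega\,d\bF_0$ in probability, and their masses are bounded in $L^4$. So the expectation of the first term tends to $J(F^T)$, by \eqref{JT}. The other two expectations tend to $0$, because $\beta k\to\infty$ and $a\to0$. Now \eqref{low} follows from the entropy inequality
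\[
\log P(A_k)\ge-\frac{\mathrm{Ent}(Q|P)+\log2}{Q(A_k)} .
\]

For the last assertion, assume $J(F)<\infty$. By Proposition \ref{PappJ}, choose $T$ with $F^T\in\mathcal U$ and $J(F^T)\le J(F)$. The counting function of $T\mathbf x$ is $F_k\circ T^{-1}$, which converges in probability to $F^T$. So \eqref{low} applies to the event $\{F_k\in\mathcal U\}$.
\end{proof}

The sets $\{F\in\M:F\le M+2\bF_0\}$ are compact by Helly's theorem, so $F_k$ is exponentially tight by Proposition \ref{PA}. Propositions \ref{Pup} and \ref{Plow}, together with \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, give the following.

\begin{proposition}\label{PM}
$F_k$ satisfies an LDP in $\M$ with speed $v$ and good rate function $J$. In particular, $J$ is lower semicontinuous.
\end{proposition}

\subsection{Identification of the rate function}

\begin{proposition}\label{Pid}
Let $F\in\M$ and $h:=F-\bF_0$. Then $J(F)=I(h)$. If $h$ has compact support, both equal $\mathscr I(dh)$.
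\end{proposition}

\begin{proof}
\textbf{Step 1: Compact support.} Let $\xi:=dh\in\mathscr X$. Its negative part has a bounded density, so $\Sigma(\xi)$ is well defined in $(-\infty,\infty]$. Integrate the identity
\[
-\tfrac12\log((x-y)^2+\epsilon^2)=\int_0^\infty\frac{e^{-\epsilon\omega}\cos(\omega(x-y))-e^{-\omega}}{\omega}d\omega
\]
against $\xi\otimes\xi$, and let $\epsilon\downarrow0$. This gives $\Sigma(\xi)=\int_0^\infty\omega|\hat h(\omega)|^2d\omega=\frac12[h]^2$. Integration by parts in the linear term then gives $\mathscr I(\xi)=I(h)$.

The function $u:=X-X_0$ is bounded and vanishes for large $s$. For large $L$, let $\nu_L:=\nu_0|_{[0,L]}$, $s_L:=\bF_0(L)$ and $V_L(x):=\int\log|x-y|\,d\nu_L(y)$. The maps $X_0$ and $X$ push Lebesgue measure on $(0,s_L)$ forward to $\nu_L$ and $\nu_L+\xi$. Write $r:=(X(s)-X(t))/(X_0(s)-X_0(t))$. Then
\begin{align*}
\iint_{(0,s_L)^2}(-\log r)&=\Sigma(\nu_L+\xi)-\Sigma(\nu_L)=\Sigma(\xi)-2\int\big(V_L(X)-V_L(X_0)\big)ds,\\
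\iint_{(0,s_L)^2}(r-1)&=2\int u\,V_L'(X_0)\,ds .
\end{align*}
For the second identity, remove the set $|X_0(s)-X_0(t)|\le\epsilon$, use the symmetry in $s$ and $t$, and let $\epsilon\downarrow0$. The left side converges because $r-1\ge-1$. The truncated Hilbert transforms of $\nu_L$ converge to $V_L'$ locally uniformly on $(-\infty,L)$, because $\rho_0$ is H\"older continuous. Adding the two identities gives
\[
\iint_{(0,s_L)^2}\Phi(r)=\Sigma(\xi)-2\int\big(V_L(X)-V_L(X_0)-u\,V_L'(X_0)\big)ds .
\]

Direct integration shows that
\[
V_L'(x)+\frac{2\sqrt L}\pi=\begin{cases}\frac2\pi\sqrt{|x|}\arctan\sqrt{L/|x|},&x<0,\\[3pt] \frac1\pi\sqrt x\log\frac{\sqrt L+\sqrt x}{\sqrt L-\sqrt x},&0\le x<L.\end{cases}
\]
This converges locally uniformly to $\sqrt{x_-}$ as $L\to\infty$. Adding an affine function to $V_L$ does not change the last integrand. So in the limit we may replace $V_L$ by $-\frac23x_-^{3/2}$, and we get
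\[
J(F)=\Sigma(\xi)+\frac43\int X_-^{3/2}ds=\mathscr I(\xi).
\]

\textbf{Step 2: The general case.} If $J(F)<\infty$, then Fatou's lemma, Step 1 and Proposition \ref{PappJ} give
\[
I(h)\le\liminf_{\delta\downarrow0}I(F^{T_\delta}-\bF_0)=\liminf_{\delta\downarrow0}J(F^{T_\delta})\le J(F).
\]
If $I(h)<\infty$, then lower semicontinuity of $J$, Step 1 and Proposition \ref{PappI} give
\[
J(F)\le\liminf_{L\to\infty}J(\bF_0+h^L)=\liminf_{L\to\infty}I(h^L)\le I(h).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S54}

Theorem \ref{T1} follows from Theorem \ref{T2}(a) and Proposition \ref{Pid}. We now prove Theorem \ref{T2}.

\paragraph{Step 1: The case $n=\infty$.}
Fix $k$ and $\beta$, and indicate $n$ by a superscript. By Proposition \ref{PRRV} and Skorokhod's theorem, there is a coupling under which $F_k^{(n)}\to F_k^{(\infty)}$ in $\M$ almost surely as $n\to\infty$.

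Hence Proposition \ref{Ptail} holds for $n=\infty$, after adjusting the constants: first for all but countably many $x$, and then for all $x$ by right-continuity. Apply it at $x=X_0(j)$ with $t=M\log(2+j)$, where $M$ is large in terms of $\beta$ and $k$. The Borel--Cantelli lemma and monotonicity then show that $h_k^{(\infty)}\in\Y$ almost surely.

If $h_k^{(\infty)}\notin\mathcal K(M,\epsilon)$, then one of the defining inequalities fails at a continuity point, so $h_k^{(n)}\notin\mathcal K(M,\epsilon)$ for all large $n$. Given $M$ and $\epsilon$, we can therefore replace each infinite $n_k$ by a finite $n_k'\ge k^2$ such that both
\[
\PP\big(d(F_k^{(n_k')},F_k^{(\infty)})>1/k\big)\quad\text{and}\quad\PP\big(h_k^{(\infty)}\notin\mathcal K(M,\epsilon),\ h_k^{(n_k')}\in\mathcal K(M,\epsilon)\big)
\]
are at most $e^{-kv}$. By exponential equivalence \cite[Theorem 4.2.13]{DZ}, Proposition \ref{PM} extends to sequences with $n_k\le\infty$. So does Proposition \ref{PK}, since its constant $M$ does not depend on the sequence.

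\paragraph{Step 2: Comparison of the topologies.}
Suppose $I(h)<\infty$, and let $F:=\bF_0+h$. Then $F$ is continuous, since a jump would make $X$ constant on an interval and $J(F)$ infinite. Hence convergence to $F$ in $\M$ is locally uniform. We record two consequences.

(i) If $M$ is as in Proposition \ref{PK} and $I(h)<B$, then $h\in\mathcal K(M,\epsilon)$. Otherwise there would be a neighborhood $\mathcal U$ of $F$ such that $F_k\in\mathcal U$ implies $h_k\notin\mathcal K(M,\epsilon)$ for large $k$. This contradicts the lower bound in Proposition \ref{PM}. In particular, $h\in\Y$.

(ii) If $h\in\mathcal K(M,\epsilon)$, then there are a neighborhood $\mathcal U_h$ of $F$ and $a_h>0$ with the following property. If $\tilde F\in\mathcal U_h$, $0\le a\le a_h$ and $\tilde h:=\tilde F-\bF_a\in\mathcal K(M,\epsilon)$, then $\|\tilde h-h\|\le4\epsilon$. Indeed, $\log(1+\bF_0)\le\frac32w$ and $\alpha<3/2$, so $|\tilde h-h|\le4\epsilon w$ outside a compact interval that depends only on $M,\epsilon,\alpha$. On that interval we use uniform convergence.

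\paragraph{Step 3: Proof of (a).}
By (i) and (ii) with $a=0$, convergence in $\M$ implies convergence in norm on each level set of $I$. So the level sets are compact in $\Y$.

For the lower bound, let $I(h)<B<\infty$ and $\epsilon\in(0,1]$, and take $M$ from Proposition \ref{PK}. By (i) and (ii), for large $k$,
\[
\PP(\|h_k-h\|\le4\epsilon)\ge\PP(F_k\in\mathcal U_h)-\PP(h_k\notin\mathcal K(M,\epsilon))\ge e^{-v(I(h)+o(1))}.
\]

For the upper bound, let $A\subseteq\Y$ be measurable, with closure $\bar A$, and let $0<B<\inf_{\bar A}I$. The compact set $\{I\le B\}$ is at distance greater than $4\epsilon$ from $A$, for some $\epsilon\in(0,1]$. Take $M$ from Proposition \ref{PK} with $B+1$ in place of $B$. Cover $\{J\le B\}$ by finitely many open sets $\mathcal U_h$ with $I(h)\le B$, and call their union $\mathcal U$. For large $k$,
\[
\PP(h_k\in A)\le\PP(F_k\notin\mathcal U)+\PP(h_k\notin\mathcal K(M,\epsilon))\le e^{-v(B-o(1))}.
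\]

\paragraph{Step 4: Proof of (b).}
Let $\beta k\to\kappa\in(0,\infty)$, and suppose that $F_k\to\bF_0$ in probability. By the coupling in Step 1, we may take $n$ finite. By \eqref{mom}, $h_k(x)\to0$ in $L^2(\PP)$ for each $x$. Fix $z$ with $\Im z>0$. Since
\[
G(z)-g(z)=\int\frac{h_k(x)}{(x-z)^2}dx,
\]
the bound \eqref{mom} and dominated convergence show that $G(z)-g(z)$ and its derivative tend to $0$ in $L^2(\PP)$. Also $g(z)\to i\sqrt z$, $\bar S'(z)\to i/(2\sqrt z)$ and $\theta\to2/\kappa$. So \eqref{loop} with $\Psi=1$ gives $0=i/(\kappa\sqrt z)$ in the limit, a contradiction.

Finally, $I$ vanishes only at $0$ and $v\to\infty$. Thus the conclusion of (a) would imply $F_k\to\bF_0$ in probability. \qed

\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
Consider the map $h\mapsto dh|_{[-R,R]}$ from the closed set $\{h\in\Y:\bF_0+h\in\M\}$ to $\mathcal X_R$. It is measurable, and it is Lipschitz by integration by parts. By Theorem \ref{T1} and the contraction principle, the LDP holds with good rate function $\frac\beta2\inf\{I(h):dh|_{[-R,R]}=\mu\}$. By Propositions \ref{PappI} and \ref{Pid}, this infimum equals $I_R^*(\mu)$. In particular, $I_R^*$ is lower semicontinuous. Since
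\[
I_R(\mu)=\lim_{\delta\downarrow0}\inf\{I_R^*(\mu'):d_R(\mu',\mu)\le\delta\},
\]
we get $I_R=I_R^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $p$ be the probability in the statement, and let $c_*:=\inf\{J(F):F(1-)=0\}$. After passing to a subsequence, we may index all parameters by the integer $k$ chosen below.

Take $k=\lfloor t^{3/2}\rfloor$. The event implies $F_k(1-)\le j/k\to0$. The sets $\{F:F(1-)\le\epsilon\}$ are closed in $\M$ and $J$ is good, so Proposition \ref{PM} gives $\limsup t^{-3}\log p\le-\beta c_*/2$.

For the lower bound, take $F$ with $F(1-)=0$ and $J(F)<\infty$. Let $\delta<1/5$, let $T_\delta$ be as in Proposition \ref{PappJ}, and take $k=\lceil(t/(1-5\delta))^{3/2}\rceil$. By Proposition \ref{PRRV}, $x_1\to0$ in probability, so $\PP(T_\delta(x_1)\ge1-5\delta)\to1$. Since $p\ge\PP(x_1\ge1-5\delta)$, \eqref{low} gives
\[
\liminf t^{-3}\log p\ge-\tfrac\beta2(1-5\delta)^{-3}J(F).
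\]
Letting $\delta\downarrow0$ and optimizing over $F$, we conclude that $t^{-3}\log p\to-\beta c_*/2$.

To evaluate $c_*$, take $j=1$ and let $n$ grow so fast that $\frac12\PP(\lambda_1>t)\le p\le2\PP(\lambda_1\ge t)$. This is possible by weak convergence. The tail asymptotics in Proposition \ref{PRRV} then give $c_*=1/12$.
\end{proof}

\end{document}
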